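# A short proof of Pellarin's identity for the vectorial Eisenstein series of weight one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellarin expressed the vectorial Eisenstein series of weight one for $\mathrm{GL}_2(\mathbb F_q[\theta])$ in terms of Anderson generating functions. We give an elementary proof on the whole domain $\Omega\times\{|t|<q\}$. Grouping a lattice sum into residue classes turns it into a power sum over a finite vector space, which is evaluated by counting degrees. This gives two linear equations for the two coordinates. Cramer's rule and one limit finish the proof.

## 1. The theorem

Let $A=\mathbb F_q[\theta]$, and let $A^+$ be its set of monic elements. Let $K_\infty=\mathbb F_q((1/\theta))$, with $|\theta|=q$, and let $\mathbb C_\infty$ be its completed algebraic closure. Put $\Omega=\mathbb C_\infty\setminus K_\infty$. For $a\in A$, write $a(t)=\chi_t(a)$ for the polynomial obtained by replacing $\theta$ with $t$. Let $\tau$ be the automorphism $\sum c_nt^n\mapsto\sum c_n^qt^n$ of $\mathbb C_\infty[[t]]$. A prime on a sum or product omits the zero index.

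A *lattice* $\Lambda$ of rank $r$ is the $A$-span of $r$ elements of $\mathbb C_\infty$ that are linearly independent over $K_\infty$. Its exponential and its Anderson generating functions are
$$
\exp_\Lambda(x)=x{\prod_{\lambda\in\Lambda}}'\Bigl(1-\frac x\lambda\Bigr),\qquad
f_\lambda=\sum_{n\ge0}\exp_\Lambda\Bigl(\frac{\lambda}{\theta^{n+1}}\Bigr)t^n\quad(\lambda\in\Lambda).
$$
If $\exp_\Lambda(x)=\sum\alpha_ix^{q^i}$, summing geometric series gives $f_\lambda=\sum\alpha_i\lambda^{q^i}/(\theta^{q^i}-t)$, which is the form used in [P1].

We use two lattices.

- For $\Lambda=\tilde\pi A$, where $\tilde\pi$ is the Carlitz period, put $\omega=f_{\tilde\pi}$. This is $s_{\rm Car}$ in [P1]. Its constant term is nonzero.
- For $\Lambda_z=Az+A$ with $z\in\Omega$, put $s_1=f_z$, $s_2=f_1$ and $d_i=\tilde\pi s_i/\omega$.

Define
$$
L=L(\chi_t,1)=\sum_{a\in A^+}\frac{a(t)}a,\qquad
e_1={\sum_{a,b\in A}}'\frac{a(t)}{az+b},\qquad
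e_2={\sum_{a,b\in A}}'\frac{b(t)}{az+b}.
$$
Finally, let $h$ be Gekeler's cusp form of weight $q+1$, recalled in §3.

**Theorem** (Pellarin [P1, Theorem 3]). *For all $z\in\Omega$ and $|t|<q$,*
$$
L^{-1}(e_1,e_2)=(\tau\omega)\,h\,(-\tau d_2,\ \tau d_1).
$$

We prove this in §4, for every $q$. In §5 we deduce Theorems 1 and 2 and Corollaries 4 and 5 of [P1].

## 2. Earlier proofs and what is new

There are three existing routes to the theorem.

**Modular forms.** Pellarin [P1, P2] shows that $(e_1,e_2)$ and $(d_1,d_2)$ are deformations of vectorial modular forms, and estimates their growth at the cusp. He identifies two scalar products using the dimensions of spaces of modular forms. He then solves for $(e_1,e_2)$ with a determinant formula from [P3], the deformation of Legendre's identity. Pellarin and Perkins [PP] recover the theorem within their structure theory of vectorial modular forms.

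**Perkins series.** Pellarin [P4, §§8–9] uses an identity of entire functions in an auxiliary variable. Chen and Gezmiş [CG, §3] extend this method to all ranks. They combine it with an analysis of limiting behaviour and a separately proved determinant formula.

**Duality.** Ferraro [F] proves the scalar-product identities in the Proposition below in all ranks, with a different sign convention. He derives them from a theory of universal eigenvectors for a Drinfeld module and its adjoint. Together with the determinant formula, they imply the theorem. Bassil and Papanikolas [BP] compare these eigenvectors with rigid analytic trivializations.

The closest technique to ours is that of Hu, Yau and Yu [HYY]. For rank-one modules over arbitrary curves, they express such scalar products as finite traces over torsion points, and identify the result by its divisor and residue. In rank one, the regrouping in Step 1 below is a case of their trace formula.

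**What is new** is the proof, which rests on two observations.

1. In rank $r$, the torsion sums for the twists $\tau,\dots,\tau^{r-1}$ vanish by a degree count. One finite computation therefore gives both rank-two scalar products, as well as the value of $L$.
2. The determinant formula need not be known in advance. The first coordinate of Cramer's rule fixes its constant, without any estimate for $d_1$ or $e_2$ at the cusp.

The proof uses no modular transformation law, dimension formula, auxiliary entire function or duality theory. It does not assume that the matrix of Anderson generating functions is invertible, and it quotes no result from the papers above.

The degree count is the classical one from the Chevalley–Warning theorem. The difference equation for the determinant in Step 3 goes back to Anderson and Pellarin; see [P3] and [CG, §3.1].

## 3. Background

We use three standard facts [Go, Chapters 3–4], [Ge]. Write $|z|_i=\inf_{x\in K_\infty}|z-x|$.

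**(A) Exponentials.** The function $\exp_\Lambda$ is entire and $\mathbb F_q$-linear, with kernel $\Lambda$ and derivative $1$. Taking its logarithmic derivative gives
$$
\frac1{\exp_\Lambda(x)}=\sum_{\lambda\in\Lambda}\frac1{x+\lambda}\qquad(x\notin\Lambda).\tag{1}
$$
We have $\exp_\Lambda(\theta x)=\phi_\Lambda(\exp_\Lambda(x))$ for a polynomial $\phi_\Lambda$ in $\tau$. By the definitions of $\tilde\pi$, $g=g(z)$ and $\Delta=\Delta(z)$,
$$
\phi_{\tilde\pi A}=\theta+\tau,\qquad
\phi_{\Lambda_z}=\theta+\tilde\pi^{q-1}g\,\tau+\tilde\pi^{q^2-1}\Delta\,\tau^2.
$$

**(B) Connectedness.** The rigid space $\Omega$ is the increasing union of the connected affinoids $\Omega_m=\{|z|\le q^m,\ |z|_i\ge q^{-m}\}$, $m\geq 1$. In particular, a holomorphic function on $\Omega$ with values in $\mathbb F_q$ is constant.

**(C) The function $h$.** Put $u(z)=1/(\tilde\pi\exp_A(z))$. The function $h$ is holomorphic on $\Omega$, and
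$$
h^{q-1}=-\Delta,\qquad h(z)/u(z)\to-1\quad\text{as }|z|_i\to\infty.
$$
These properties characterize $h$, and we use nothing else about it.

**Convergence.** For $x,y\in K_\infty$ we have $|x|\le|xz+y|/|z|_i$, and hence $|y|\le|xz+y|\,|z|/|z|_i$. Therefore
$$
|xz+y|\ge q^{-2m}\max(|x|,|y|)\qquad(z\in\Omega_m).\tag{2}
$$
Let $1\le\rho<q$. In the Gauss norm of radius $\rho$, the $(a,b)$ term of $e_i$ is at most $q^{2m}(\rho/q)^{\max(\deg a,\deg b)}$. Likewise the series $L$ converges, and $L-1$ has norm less than $1$. So $e_1,e_2,L$ and $L^{-1}$ are power series converging on $|t|<q$.

The same holds for $f_\lambda$, since $|\exp_\Lambda(x)|=|x|$ for small $x$. It will hold for $\omega^{-1}$, and hence for $d_i$, by (6) below. The operator $\tau$ changes a radius of convergence $\rho$ into $\rho^q$.

It is therefore enough to prove the theorem in $\mathbb C_\infty[[t]]$. We take sums and limits there coefficient by coefficient. Multiplication and $\tau$ commute with such limits.

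## 4. Proof of the theorem

Since $\exp_\Lambda(\lambda)=0$, shifting the index in the definition of $f_\lambda$ gives
$$
\phi_\Lambda(f_\lambda)=f_{\theta\lambda}=tf_\lambda.
$$
The map $\lambda\mapsto f_\lambda$ is $\mathbb F_q$-linear, so
$$
f_{a\lambda}=a(t)f_\lambda\qquad(a\in A).\tag{3}
$$
For our two lattices, the equation $\phi_\Lambda(f_\lambda)=tf_\lambda$ reads
$$
\tau\omega=(t-\theta)\omega,\qquad d_i=g\,\tau d_i+(t-\theta^q)\Delta\,\tau^2d_i.\tag{4}
$$
To obtain the second equation, substitute $s_i=\omega d_i/\tilde\pi$ and use the first.

### Step 1. A finite sum

**Proposition.** *For every lattice $\Lambda$ of rank $r\ge1$,*
$$
{\sum_{\lambda\in\Lambda}}'\ \frac{\tau^kf_\lambda}{\lambda}=
\begin{cases}1/(t-\theta)&\text{if }k=0,\\ 0&\text{if }0<k<r.\end{cases}
$$

*Proof.* Fix $n\ge0$ and put $c=\theta^{n+1}$. The coefficient of $t^n$ on the left is
$$
S={\sum_{\lambda\in\Lambda}}'\ \frac{\exp_\Lambda(\lambda/c)^{q^k}}{\lambda}.
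$$
The map $\lambda\mapsto\exp_\Lambda(\lambda/c)$ identifies $\Lambda/c\Lambda$ with an $\mathbb F_q$-subspace $V\subset\mathbb C_\infty$ of dimension $\ell=r(n+1)>k$. In particular the numerators take finitely many values. The terms thus tend to zero, and we may group them by their class modulo $c\Lambda$.

The zero class contributes nothing. By (1), a class $\mu+c\Lambda$ with $x=\exp_\Lambda(\mu/c)\ne0$ contributes
$$
x^{q^k}\sum_{\lambda\in\Lambda}\frac1{\mu+c\lambda}=\frac{x^{q^k}}{cx}.
$$
Hence
$$
S=\frac1{\theta^{n+1}}\sum_{x\in V\setminus\{0\}}x^{q^k-1}.\tag{5}
$$

If $k=0$, then $S=(q^\ell-1)\theta^{-n-1}=-\theta^{-n-1}$. This is the coefficient of $t^n$ in $1/(t-\theta)$.

If $k>0$, we may include $x=0$ in (5). Write $x=\sum\xi_iv_i$ in a basis of $V$, with $\xi_i\in\mathbb F_q$. Then
$$
x^{q^k-1}=\prod_{j=0}^{k-1}\Bigl(\sum_{i=1}^{\ell}\xi_iv_i^{q^j}\Bigr)^{q-1}.
$$
The right side is a polynomial in the $\xi_i$ of degree $k(q-1)<\ell(q-1)$. In each monomial, some $\xi_i$ has exponent less than $q-1$, possibly zero. Summing over that $\xi_i\in\mathbb F_q$ gives zero. So $S=0$. ∎

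### Step 2. Two linear equations

Apply the Proposition to $\tilde\pi A$. By (3), its left side is $(\omega/\tilde\pi)\sum'_a a(t)/a=-L\omega/\tilde\pi$. Thus
$$
L\,\tau\omega=L\,(t-\theta)\,\omega=-\tilde\pi.\tag{6}
$$

Now apply it to $\Lambda_z$. By (3), $f_{az+b}=a(t)s_1+b(t)s_2$, so
$$
e_1s_1+e_2s_2=\frac1{t-\theta},\qquad e_1\,\tau s_1+e_2\,\tau s_2=0.
$$
Using (6), we rewrite this as
$$
e_1d_1+e_2d_2=-L,\qquad e_1\,\tau d_1+e_2\,\tau d_2=0.\tag{7}
$$

Put
$$
W=d_1\,\tau d_2-d_2\,\tau d_1,\qquad C=(\tau\omega)\,h\,W.
$$
Cramer's rule applied to (7) gives $W\cdot(e_1,e_2)=L\cdot(-\tau d_2,\tau d_1)$. Therefore
$$
C\,L^{-1}(e_1,e_2)=(\tau\omega)\,h\,(-\tau d_2,\ \tau d_1).\tag{8}
$$
It remains to show that $C=1$.

### Step 3. The series $C$ does not depend on $z$

Substituting the second equation of (4) for $d_1$ and $d_2$ in $W$ gives
$$
W=-(t-\theta^q)\Delta\,\tau W=(t-\theta^q)h^{q-1}\,\tau W.
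$$
Hence
$$
\tau C=(t-\theta^q)(\tau\omega)\,h^q\,\tau W=C.
$$
So for each $z$, all coefficients of $C$ lie in $\mathbb F_q$.

By (1), each coefficient of $s_1$ or $s_2$ is the reciprocal of a nowhere vanishing series
$$
\sum_{a,b\in A}\frac1{(a+x)z+(b+y)},\qquad (x,y)=(\theta^{-n-1},0)\ \text{ or }\ (0,\theta^{-n-1}).
$$
By (2), this series converges uniformly on every $\Omega_m$. The coefficients of $s_1$ and $s_2$, and hence those of $C$, are therefore holomorphic in $z$. By (B), the coefficients of $C$ are constant.

### Step 4. The constant is $1$

By (6), the first coordinate of (8) is
$$
C\,e_1=\tilde\pi\,h\,\tau d_2.\tag{9}
$$
Take $z=\theta^{N-1}\sqrt\theta$ and let $N\to\infty$. Since $|z|=q^{N-1/2}$ is not an integral power of $q$, we have $|xz+y|=\max(|xz|,|y|)$ for $x,y\in K_\infty$. In particular $|z|_i=|z|\to\infty$.

*The right side of (9).* Fix $x=\theta^{-n-1}$. By (1),
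$$
\left|\frac1{\exp_{\Lambda_z}(x)}-\frac1{\exp_A(x)}\right|
=\left|\sum_{a\ne0}\sum_{b}\frac1{az+b+x}\right|\le\frac1{|z|}.
$$
So $\exp_{\Lambda_z}(x)\to\exp_A(x)=\tilde\pi^{-1}\exp_{\tilde\pi A}(\tilde\pi x)$. This says that $s_2\to\omega/\tilde\pi$, that is, $d_2\to1$.

*The left side of (9).* Summing over $b$ by (1) gives, for every $z\in\Omega$,
$$
e_1=\tilde\pi\sum_{a\ne0}a(t)u(az)=-\tilde\pi\sum_{a\in A^+}a(t)u(az).\tag{10}
$$
At our chosen points, the product defining $\exp_A$ gives
$$
\left|\frac{u(z)}{u(az)}\right|=|a|\ {\prod_{b\in A}}'\ \frac{|az-b|}{|z-b|}\ \ge\ |a|^{q^N}.
$$
Indeed, every factor is at least $1$, and the $q^N-1$ factors with $\deg b<N$ equal $|a|$. Thus $u(az)/u(z)\to0$ uniformly for $a\in A^+\setminus\{1\}$, and $e_1/u(z)\to-\tilde\pi$.

Divide (9) by $u(z)$ and pass to the limit, using $h/u\to-1$. We get $-\tilde\pi C=-\tilde\pi$. So $C=1$, and (8) is the theorem. ∎

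## 5. The companion statements

Equation (6) is Pellarin's formula $L(\chi_t,1)=-\tilde\pi/\tau\omega$ [P1, Corollary 4]. The equation $C=1$ is the deformation of Legendre's identity:
$$
d_1\,\tau d_2-d_2\,\tau d_1=\frac1{(t-\theta)\,h\,\omega}.
$$

For the remaining statements, note that $d_1$ and $d_2$ are entire in $t$. If $d_i$ has radius of convergence $\rho\ge q$, then (4) gives $\rho\ge\rho^q$, so $\rho=\infty$.

**Corollary 1** ([P1, Corollary 5]). *For all $z\in\Omega$ and $t\in\mathbb C_\infty$,*
$$
-h\,\tau d_2=\sum_{a\in A^+}a(t)\,u(az).
$$

*Proof.* As an identity of formal series, this is (9) and (10) with $C=1$. To check convergence, choose $w\in az+A$ of least absolute value. Then $|w-b|=\max(|w|,|b|)$ for all $b\in A$, so
$$
|\exp_A(az)|=|w|\ {\prod_{b\in A}}'\max(1,|w/b|).
$$
Since $|w|\ge|a|\,|z|_i$, this grows faster than any power of $|a|$. The series therefore converges in the Gauss norm of every radius. ∎

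Define $g_0^\star=1$, $g_1^\star=g$ and
$$
g_k^\star=g\,\tau g_{k-1}^\star+(t-\theta^q)\Delta\,\tau^2g_{k-2}^\star\qquad(k\ge2).
$$
Write $L(\chi_t,q^k)=\sum_{a\in A^+}a(t)a^{-q^k}=\tau^kL$.

**Corollary 2** ([P1, Theorems 1 and 2]). *Let $k\ge0$ and $z\in\Omega$. For $|t|<q^{q^{k+1}}$,*
$$
g_k^\star=h^{q^k}(\tau^{k+1}\omega)\bigl(d_1\,\tau^{k+1}d_2-d_2\,\tau^{k+1}d_1\bigr).
$$
*For $|t|<q^{q^k}$,*
$$
L(\chi_t,q^k)\,g_k^\star=-d_1{\sum_{a,b\in A}}'\frac{a(t)}{(az+b)^{q^k}}-d_2{\sum_{a,b\in A}}'\frac{b(t)}{(az+b)^{q^k}}.
$$

*Proof.* For $k\ge-1$, put
$$
G_k=-d_1\,\tau^k(e_1/L)-d_2\,\tau^k(e_2/L).
$$
By (7), $G_0=1$ and $G_{-1}=0$. By (4),
$$
G_k=g\,\tau G_{k-1}+(t-\theta^q)\Delta\,\tau^2G_{k-2}\qquad(k\ge1).
$$
Hence $G_1=g$, and $G_k=g_k^\star$ for all $k\ge0$. Substituting the theorem into $G_k$ gives the first formula. Multiplying $G_k$ by $\tau^kL$ gives the second. The ranges of $t$ follow because the $d_i$ are entire and $\tau$ raises radii of convergence to the $q$-th power. ∎
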